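\documentclass[11pt, letterpaper, fleqn]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sr}{\mathrm{rank}_{\pm}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\UPPcc}{\mathsf{UPP}^{\mathsf{cc}}}

\title{A Short Proof that UPP$^{\text{cc}}$ is Not Closed Under Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unbounded-error communication complexity of a $\pm 1$ matrix is, up to an additive constant, the logarithm of its sign rank. Bun and Juvekar recently exhibited a matrix $A$ of order $2^{\Theta(d^2)}$ and sign rank $O(d)$ whose two-fold conjunction $A \land A$ has sign rank $2^{\Omega(d)}$. It follows that $\UPPcc$ is not closed under intersection. We give a short proof of their theorem, for the same matrix and with the same bounds.

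We keep their use of Forster's theorem and of a continuous relaxation, and we replace both technical components of their argument. One application of Plancherel's identity takes the place of spherical harmonics. An explicit point at which one term of a Taylor expansion outweighs all the others takes the place of rational approximation, Sherstov's theorem on conjunctions, and Legendre polynomials. Apart from Forster's theorem, the sign rank bound needs only textbook analysis and Hoeffding's inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

In the unbounded-error model of Paturi and Simon~\cite{PS86}, two players with private coins receive inputs $a \in \mathcal{A}$ and $b \in \mathcal{B}$. They must output a value $F(a,b) \in \{-1,1\}$ with success probability above $1/2$, by however small an amount. We write $U(F)$ for the number of bits they need to exchange. The class $\UPPcc$ consists of the problems on $n$-bit inputs with $U(F) \le (\log n)^{O(1)}$.

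Read $-1$ as ``true,'' and let $F \land F$ be the problem with inputs $(a_1,a_2)$ and $(b_1,b_2)$ and value $F(a_1,b_1) \land F(a_2,b_2)$. Since $\mathsf{PP}$ is closed under intersection~\cite{BRS95}, one might expect $F \in \UPPcc$ to imply $F \land F \in \UPPcc$. Bun, Mande, and Thaler~\cite{BMT21} showed that the cost can at least rise from $O(\log n)$ to $\Omega(\log^2 n)$. Bun and Juvekar~\cite{BJ26} then refuted the implication, using the following problem.

\begin{definition}
The \emph{bounded integer halfspace problem} has inputs $a,b \in \{-M,\dots,M\}^d$ and value $\HS_{M,d}(a,b) = \sgn(\langle a,b\rangle - 1/2)$.
\end{definition}

\begin{theorem}[Bun and Juvekar~\cite{BJ26}; restatement of Theorem~\ref{thm:main}] \label{thm:intro}
The bound $U(\HS_{M,d}) = O(\log d)$ holds for every $M$, whereas $U(\HS_{M,d} \land \HS_{M,d}) = \Omega(d)$ whenever $M \ge 2^d$. For $M = 2^d$ the inputs have $n = \Theta(d^2)$ bits, and the two bounds become $O(\log n)$ and $\Omega(\sqrt{n})$.
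\end{theorem}

Our contribution is a simpler proof of this theorem. The difficulty in~\cite{BJ26} lies in two steps, and we give a short, direct substitute for each.
\begin{itemize}
\item \emph{A certain function of two inner products is smooth.} In~\cite[Section~3 and Appendix~A.2]{BJ26} this requires an expansion in spherical harmonics, the Funk--Hecke formula, and an inductive bound on derivatives of Gegenbauer polynomials. Our Lemma~\ref{lem:smooth} uses Plancherel's identity and Fourier inversion.
\item \emph{A smooth function with the signs of a conjunction is small.} In~\cite[Section~4 and Appendices~A.3--A.4]{BJ26} this rests on Newman's lower bound for rational approximation~\cite{New64}, Sherstov's conversion of sign representations into rational approximants~\cite{She13}, and an averaging argument with Legendre polynomials. Our Lemma~\ref{lem:quadrant} completes a square and sums a geometric series.
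\end{itemize}
Below we sketch the argument (Section~\ref{sec:overview}), and then turn to its consequences (Section~\ref{sec:apps}), its sources (Section~\ref{sec:related}), and what it leaves open (Section~\ref{sec:open}).

\subsection{Technical Overview} \label{sec:overview}

\subsubsection{Sign rank}

We must show that $A = \HS_{M,d} \land \HS_{M,d}$ has sign rank $r = 2^{\Omega(d)}$. Forster's theorem~\cite{For02} provides unit vectors $u_a, v_b$ whose inner products have the signs of $A$ and whose \emph{average margin} $\E|\langle u_a,v_b\rangle|$ is at least $1/r$. So it is enough to prove that correct signs force an average margin of $2^{-\Omega(d)}$.

\subsubsection{A continuous formulation}

Draw $X_1,X_2,Y_1,Y_2$ uniformly from the solid cube $[-2,2]^d$, round them to inputs $a,b$ for $A$, and put $B = \langle u_a,v_b\rangle$. Let $S = (\langle X_1,Y_1\rangle, \langle X_2,Y_2\rangle)$, and let $H : \R^2 \to \R$ be the density of $S$ weighted by $B$. This function has three properties.
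\begin{description}
\item[(a)] Outside exponentially thin strips around the axes, $H(s)$ weakly agrees in sign with $\sgn s_1 \land \sgn s_2$.
\item[(b)] The average margin is, up to an error of $2^{-\Omega(d)}$, the integral of $|H|$ over a square of side $\Theta(d)$ centered at the origin.
\item[(c)] All derivatives of $H$ of order at most $d/2-3$ are bounded by $1$.
\end{description}
The corresponding function in~\cite{BJ26} is the conditional expectation of $B$ given $S$, for inputs on the sphere. The advantage of a weighted density is that its Fourier transform is simply $\E[B e^{\ii\langle t,S\rangle}]$. On a solid cube this is a bilinear form in the kernel $e^{\ii t_1\langle x,y\rangle}$ of the Fourier transform on $\R^d$, so Plancherel's identity gives~(c).

\subsubsection{A dominant term}

No monomial has the signs of a conjunction at four points $(\pm\sigma_1,\pm\sigma_2)$. By~(a), there is therefore no point outside the strips at which a single Taylor monomial of $H$ outweighs the rest of the expansion. On the other hand, it is easy to find a point at which \emph{some} term of the order-$D$ expansion does so. Multiply the coefficient of $s_1^js_2^k$ by $6^{(D-j)^2+(D-k)^2}$, and suppose the largest product in absolute value occurs at $(j,k) = (p,q)$. Then that term dominates at $(36^{p-D},36^{q-D})$.

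The largest product must consequently come from the Taylor remainder, whose coefficients are bounded by~(c). This forces the coefficients of degree at most $D/2$ to be $2^{-\Omega(D^2)}$. With $D = \Theta(d)$, it follows that $H$ is exponentially small on the square in~(b).

\subsection{Applications} \label{sec:apps}

Bun and Juvekar derive separations for Threshold-of-Majority circuits, dimension complexity, and approximate sign rank~\cite[Section~9]{BJ26}. These use their lower bound as a black box, so they now rest on the shorter proof as well. The dominant term also gives a quick proof of Sherstov's $\Omega(\log n)$ bound on the sign degree of the intersection of two majorities (Remark~\ref{rem:maj}).

\subsection{Related Work} \label{sec:related}

\paragraph{The Proof of Bun and Juvekar.} The outline of our argument comes from~\cite{BJ26}, which contains the only earlier proof of Theorem~\ref{thm:intro} known to us. We owe to that paper the continuous relaxation with exceptional strips, the passage to a smooth function of the two inner products, and the use of Taylor expansions of two different orders. It also proves that the bounds are tight for $M = 2^{\Theta(d)}$ and treats random points on the sphere; we do not revisit those results.

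\paragraph{Sign Degree of Intersections.} Minsky and Papert~\cite{MP69} showed that the intersection of two majorities has unbounded sign degree. O'Donnell and Servedio~\cite{OS10} obtained $\Omega(\log n/\log\log n)$ from a dual solution supported on geometrically spaced points, and Sherstov~\cite{She13} obtained the optimal $\Omega(\log n)$ through rational approximation. Our test points are geometrically spaced as in~\cite{OS10}, but we argue on the primal side and a constant ratio suffices.

\paragraph{Tools from Classical Analysis.} Comparing the coefficients of a power series with a fixed log-concave sequence, in order to find a radius where the terms fall off quickly around the largest one, is the basic device of Wiman--Valiron theory~\cite{Hay74}. Lemma~\ref{lem:dominant} is a finite, bivariate instance of it. The condition that one term outweighs the rest is known as lopsidedness in the study of amoebas~\cite{Pur08}. The Plancherel estimate in Lemma~\ref{lem:smooth} is a continuous form of Lindsey's lemma on the inner product function (see~\cite{CG88}). Similar $L^2$ estimates are standard in work on dot products and products of fractal measures~\cite{EIT11, OSS23}.

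\subsection{Open Questions} \label{sec:open}

Our argument does not settle the following two questions from~\cite{BJ26}.
\begin{itemize}
\item Can $U(F \land F)$ be linear in $n$ when $U(F) = O(\log n)$?
\item For some fixed $d$, does the sign rank of $\HS_{M,d} \land \HS_{M,d}$ tend to infinity with $M$?
\end{itemize}

\paragraph{Paper Roadmap.} Section~\ref{sec:prelims} states the results we quote. Sections~\ref{sec:smooth} and~\ref{sec:quadrant} prove the two key lemmas, and Section~\ref{sec:margin} combines them into a margin bound. Section~\ref{sec:main} rounds to the integer grid and finishes the proof. No result of~\cite{BJ26} is used.

\section{Preliminaries} \label{sec:prelims}

Logarithms are to base $2$. For $s \in \R^2$ with both coordinates nonzero, let $Q(s) = \sgn s_1 \land \sgn s_2$. Thus $Q(s) = -1$ if both coordinates are negative, and $Q(s) = 1$ otherwise.

We identify a two-party function with its matrix. The \emph{sign rank} $\sr(A)$ of $A \in \{-1,1\}^{\mathcal{A}\times\mathcal{B}}$ is the least $r$ for which there are vectors $u_a,v_b \in \R^r$ with $A_{a,b}\langle u_a,v_b\rangle > 0$ for all $a,b$.

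\begin{theorem}[Paturi and Simon~\cite{PS86}] \label{thm:ps}
Every sign matrix $A$ satisfies $U(A) = \log \sr(A) \pm O(1)$.
\end{theorem}

\begin{theorem}[Forster~\cite{For02}] \label{thm:forster}
Let $V \subseteq \R^r$ be a finite set of at least $r$ vectors, any $r$ of which are linearly independent. There is an invertible matrix $T$ such that the unit vectors $\tilde v = Tv/\|Tv\|_2$ satisfy $\frac{1}{|V|}\sum_{v \in V} \tilde v\tilde v^{\top} = \frac{1}{r} I$.
\end{theorem}

We use Forster's theorem through its standard consequence for margins.

\begin{corollary} \label{cor:forster}
If $\sr(A) = r$, there are unit vectors $u_a,v_b \in \R^r$ such that $A_{a,b}\langle u_a,v_b\rangle > 0$ for all $a,b$, and $\E|\langle u_a,v_b\rangle| \ge 1/r$ for independent uniform $a,b$.
\end{corollary}

\begin{proof}
Take vectors as in the definition of sign rank, and note that $|\mathcal{B}| \ge r$. A small perturbation makes the $v_b$ distinct, with any $r$ of them independent. Apply $T$ to each $v_b$ and $(T^{-1})^{\top}$ to each $u_a$, and normalize. No sign has changed, and now $\E|\langle u_a,v_b\rangle| \ge \E\langle u_a,v_b\rangle^2 = 1/r$.
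\end{proof}

Besides Taylor's theorem, we need three textbook facts.
\begin{itemize}
\item \emph{Plancherel's identity.} If $f : \R^d \to \R^r$ is in $L^1 \cap L^2$ and $\hat f(\xi) = \int f(x)e^{\ii\langle x,\xi\rangle}\,\dd x$, then $\|\hat f\|_{L^2} = (2\pi)^{d/2}\|f\|_{L^2}$. Here $\|f\|_{L^2}^2 = \int \|f(x)\|_2^2\,\dd x$, so this is the scalar identity applied to each coordinate.
\item \emph{Fourier inversion.} If $\nu$ is a finite signed measure on $\R^2$ and $\varphi(t) = \int e^{\ii\langle t,s\rangle}\,\dd\nu(s)$ is integrable, then $\nu$ has the continuous real density $s \mapsto (2\pi)^{-2}\int \varphi(t)e^{-\ii\langle t,s\rangle}\,\dd t$.
\item \emph{Hoeffding's inequality}~\cite{Hoe63}. If $Z$ is a sum of $d$ independent mean-zero variables with values in $[-4,4]$, then $\Pr[|Z| > L] \le 2e^{-L^2/(32d)}$ for all $L > 0$.
\end{itemize}

Throughout, $K = [-2,2]^d$, and $X = (X_1,X_2)$ and $Y = (Y_1,Y_2)$ are independent uniform points of $K^2$. We set
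\[
S = (S_1,S_2) = (\langle X_1,Y_1\rangle, \langle X_2,Y_2\rangle).
\]

\section{Derivatives of Weighted Densities} \label{sec:smooth}

We first show that the distribution of $S$, weighted by an arbitrary arrangement of vectors, has a smooth density.

\begin{lemma} \label{lem:smooth}
Let $d \ge 6$, and let $f,g$ be measurable maps from $K^2$ to the unit ball of $\R^r$. There is a function $H : \R^2 \to \R$ such that
\[
\int_E H(s)\,\dd s = \E\big[\langle f(X),g(Y)\rangle\,\mathbf{1}[S \in E]\big] \qquad \text{for every Borel set } E \subseteq \R^2.
\]
Moreover, $H$ and all its partial derivatives of order at most $d/2-3$ exist, are continuous, and have absolute value at most $1$.
\end{lemma}

\begin{proof}
As a function of $E$, the right-hand side is a finite signed measure. Its Fourier transform is
\[
\varphi(t) = \E\big[\langle f(X),g(Y)\rangle\, e^{\ii t_1\langle X_1,Y_1\rangle}\, e^{\ii t_2\langle X_2,Y_2\rangle}\big].
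\]
Clearly $|\varphi(t)| \le 1$. We claim that also $|\varphi(t)| \le |t_1|^{-d/2}$ when $t_1 \ne 0$.

Condition on $X_2$ and $Y_2$. The last factor becomes a constant of modulus $1$, and $f,g$ become functions on $K$, which we extend by zero to $\R^d$. Since $K$ has volume $4^d$, we have $\|f\|_{L^2}\|g\|_{L^2} \le 4^d$. By Cauchy--Schwarz, the substitution $\xi = t_1y$, and Plancherel's identity, the conditional expectation has modulus
\[
16^{-d}\left|\int_{\R^d}\langle \hat f(t_1y), g(y)\rangle\,\dd y\right|
\le 16^{-d}\,|t_1|^{-d/2}\,\|\hat f\|_{L^2}\|g\|_{L^2}
\le \left(\frac{2\pi}{16|t_1|}\right)^{d/2}.
\]
Averaging over $X_2,Y_2$ proves the claim, and the same bound holds with $t_2$ in place of $t_1$.

Consequently, whenever $j+k \le d/2-3$,
\[
\int_{\R^2}|t_1^jt_2^k\,\varphi(t)|\,\dd t \le \int_{\R^2}\min\{1,\|t\|_\infty^{-3}\}\,\dd t = 4 + \int_1^\infty 8\tau\cdot\tau^{-3}\,\dd\tau = 12.
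\]
The case $j=k=0$ and Fourier inversion give the density $H(s) = (2\pi)^{-2}\int\varphi(t)e^{-\ii\langle t,s\rangle}\,\dd t$. The other cases let us differentiate under the integral sign, and show that $\partial_1^j\partial_2^kH$ is continuous and bounded by $12/(2\pi)^2 < 1$.
\end{proof}

\section{Bounds for Smooth Sign Representations of the Quadrant} \label{sec:quadrant}

Next we show that a function with many bounded derivatives can follow the signs of $Q$ only by being tiny on a large square.

\begin{lemma} \label{lem:quadrant}
The following holds for every sufficiently large integer $m$, with $D = 2m$. Let $H : \R^2 \to \R$ have continuous partial derivatives through order $D$, all of absolute value at most $1$. If
\[
Q(s)H(s) \ge 0 \qquad \text{whenever } |s_1|,|s_2| \ge 36^{-D},
\]
then $|H(s)| \le 2^{-m}$ for all $s \in [-m/12,m/12]^2$.
\end{lemma}

\subsection{Finding a Dominant Term}

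\begin{lemma} \label{lem:dominant}
Let $w_{jk}$ be nonnegative reals, not all zero, indexed by the integers $j,k \ge 0$ with $j+k \le D$. Let $(p,q)$ be an index that maximizes
\[
W_{jk} = w_{jk}\, 6^{(D-j)^2+(D-k)^2},
\]
and set $\sigma_1 = 36^{p-D}$ and $\sigma_2 = 36^{q-D}$. Then
\[
w_{pq}\,\sigma_1^p\sigma_2^q > \sum_{(j,k) \ne (p,q)} w_{jk}\,\sigma_1^j\sigma_2^k.
\]
\end{lemma}

\begin{proof}
The identity $2j(p-D) - (D-j)^2 = p^2 - D^2 - (j-p)^2$ and its analog for $k,q$ give
\[
w_{jk}\,\sigma_1^j\sigma_2^k = 6^{p^2+q^2-2D^2}\cdot W_{jk}\cdot 6^{-(j-p)^2-(k-q)^2}.
\]
Since $W_{jk} \le W_{pq}$ and $W_{pq} > 0$, the ratio of the $(j,k)$ term to the $(p,q)$ term is at most $6^{-(j-p)^2-(k-q)^2}$. Over all $(j,k) \ne (p,q)$, these ratios add up to at most
\[
\Big(\sum_{z \in \Z} 6^{-z^2}\Big)^2 - 1 \le \Big(1+\frac{2}{5}\Big)^2 - 1 = \frac{24}{25}. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:quadrant}}

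Let $\lambda_{jk} = \partial_1^j\partial_2^kH(0)/(j!\,k!)$. For $1 \le N \le D$ and every $s \in \R^2$, Taylor's theorem gives
\begin{equation} \label{eq:taylor}
\Big|H(s) - \sum_{j+k<N}\lambda_{jk}\,s_1^js_2^k\Big| \le \sum_{j+k=N}\frac{|s_1|^j|s_2|^k}{j!\,k!} = \frac{(|s_1|+|s_2|)^N}{N!}.
\end{equation}
Apply Lemma~\ref{lem:dominant} with $w_{jk} = |\lambda_{jk}|$ for $j+k<D$ and $w_{jk} = 1$ for $j+k=D$. We claim that the maximizer satisfies $p+q = D$.

Suppose instead that $p+q<D$, and consider the four points $s = (\pm\sigma_1,\pm\sigma_2)$. At each of them, inequality~\eqref{eq:taylor} with $N=D$ gives
\[
|H(s) - \lambda_{pq}\,s_1^ps_2^q| \le \sum_{(j,k)\ne(p,q)} w_{jk}\,\sigma_1^j\sigma_2^k < |\lambda_{pq}\,s_1^ps_2^q|.
\]
So $H(s)$ is nonzero and has the sign of $\lambda_{pq}s_1^ps_2^q$. The four values of this monomial have a positive product, and hence so do the four values of $H$. The four values of $Q$ have product $-1$. Thus $Q(s)H(s)<0$ at one of the four points. Since $\sigma_1,\sigma_2 \ge 36^{-D}$, this contradicts the hypothesis and proves the claim.

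It follows that $W_{jk} \le W_{pq} = 6^{q^2+p^2} \le 6^{D^2}$ for every index $(j,k)$. When $j+k \le D/2$ we have $(D-j)^2+(D-k)^2 \ge \frac12(2D-j-k)^2 \ge \frac98D^2$, and therefore
\[
|\lambda_{jk}| \le 6^{-D^2/8} = 6^{-m^2/2}.
\]
Finally, let $s \in [-m/12,m/12]^2$ and use~\eqref{eq:taylor} with $N=m$. The Taylor polynomial has at most $m^2$ terms, each with $|s_1^js_2^k| \le m^m$. As $m! \ge (m/e)^m$, we obtain
\[
|H(s)| \le m^{m+2}\,6^{-m^2/2} + \frac{(m/6)^m}{m!} \le m^{m+2}\,6^{-m^2/2} + (e/6)^m.
\]
This is at most $2^{-m}$ for large $m$, because $e/6<1/2$. \qed

\begin{remark}[Not used below] \label{rem:maj}
Let $n$ be even, and suppose a polynomial of degree $D$ sign-represents the conjunction of two majorities on $\{-1,1\}^n$. Minsky--Papert symmetrization~\cite{MP69} gives a bivariate polynomial $P$ of degree at most $D$ with $QP>0$ at all pairs of nonzero even integers in $[-n,n]$. Apply Lemma~\ref{lem:dominant} to the absolute values of the coefficients of $P(2\cdot36^Ds)$. It shows that $P$ has the signs of a single monomial, and so not those of $Q$, at the four points $(\pm2\cdot36^p,\pm2\cdot36^q)$. Hence $n<2\cdot36^D$, which is the bound $D = \Omega(\log n)$ of~\cite{She13}.
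\end{remark}

\section{Average Margin Bounds on the Cube} \label{sec:margin}

Lemmas~\ref{lem:smooth} and~\ref{lem:quadrant} together give a counterpart on the cube of~\cite[Theorem~5.1]{BJ26}.

\begin{theorem} \label{thm:margin}
There is an absolute constant $c>0$ with the following property. Let $d$ be sufficiently large, let $r$ be arbitrary, and let $f,g$ be measurable maps from $K^2$ to the unit ball of $\R^r$. Suppose that $B = \langle f(X),g(Y)\rangle$ satisfies
\[
Q(S)\,B \ge 0 \qquad \text{whenever } |S_1|,|S_2| > 2^{-d/2}.
\]
Then $\E|B| \le 2^{-cd}$.
\end{theorem}

\begin{proof}
Take $H$ from Lemma~\ref{lem:smooth}, and let $G = \{s : |s_1|,|s_2| > 2^{-d/2}\}$. For every Borel set $E \subseteq G$, splitting $E$ by quadrant gives
\begin{equation} \label{eq:abs}
\int_E Q(s)H(s)\,\dd s = \E\big[Q(S)B\,\mathbf{1}[S \in E]\big] = \E\big[|B|\,\mathbf{1}[S \in E]\big] \ge 0.
\end{equation}
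Since $QH$ is continuous on the open set $G$, it is nonnegative at every point of $G$.

Set $m = \lfloor d/24\rfloor$ and $D = 2m$. For large $d$ we have $D \le d/2-3$ and $36^{-D} > 2^{-12m} \ge 2^{-d/2}$. So Lemma~\ref{lem:quadrant} applies, and $|H| \le 2^{-m}$ on the square $R = [-m/12,m/12]^2$. By~\eqref{eq:abs} and $|B| \le 1$,
\[
\E|B| \le \int_{R\cap G}|H(s)|\,\dd s + \Pr[S \in R\setminus G] + \Pr[S \notin R].
\]
Each of the three terms is $2^{-\Omega(d)}$:
\begin{itemize}
\item The first is at most $m^22^{-m}$.
\item Lemma~\ref{lem:smooth} with $f=g=1$ shows that $S$ has a density bounded by $1$. So the second is at most the area of $R\setminus G$, which is at most $m2^{-d/2}$.
\item Each coordinate of $S$ is a sum of $d$ independent mean-zero variables in $[-4,4]$. By Hoeffding's inequality, the third is at most $4e^{-(m/12)^2/(32d)}$. \qedhere
\end{itemize}
\end{proof}

\section{Proof of the Main Theorem} \label{sec:main}

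\begin{theorem} \label{thm:main}
For all $M$ and $d$, we have $\sr(\HS_{M,d}) \le d+1$. There is an absolute constant $c>0$ such that, for all sufficiently large $d$ and all $M \ge 2^d$,
\[
\sr(\HS_{M,d}\land\HS_{M,d}) \ge 2^{cd}.
\]
\end{theorem}

\begin{proof}
The first bound is witnessed by $u_a = (a,-1/2)$ and $v_b = (b,1)$.

For the second, put $\delta = 4/(2M+1)$. The intervals of length $\delta$ centered at $-M\delta,\dots,M\delta$ tile $[-2,2]$. Let $\rho : K \to \{-M,\dots,M\}^d$ send each coordinate to the index of its interval, taking the smaller index at a shared endpoint. Then $\rho$ maps the uniform distribution to the uniform distribution.

Let $x,y \in K$, $a = \rho(x)$, and $b = \rho(y)$. The coordinates of $x-\delta a$ and $y-\delta b$ are at most $\delta/2$ in absolute value, and those of $y$ and $\delta a$ are at most $2$. Hence, for large $d$,
\begin{align*}
\big|\langle x,y\rangle - \delta^2(\langle a,b\rangle - \tfrac12)\big|
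&\le |\langle x-\delta a,y\rangle| + |\langle\delta a,y-\delta b\rangle| + \delta^2/2 \\
&\le 2d\delta + \delta^2/2 \le 6d/M \le 2^{-d/2}.
\end{align*}
It follows that
\begin{equation} \label{eq:round}
\HS_{M,d}(\rho(x),\rho(y)) = \sgn\langle x,y\rangle \qquad \text{whenever } |\langle x,y\rangle| > 2^{-d/2}.
\end{equation}

Now let $r = \sr(\HS_{M,d}\land\HS_{M,d})$. Take the unit vectors that Corollary~\ref{cor:forster} provides for this matrix, and define
\[
f(x_1,x_2) = u_{(\rho(x_1),\rho(x_2))}, \qquad g(y_1,y_2) = v_{(\rho(y_1),\rho(y_2))}.
\]
By~\eqref{eq:round}, these maps satisfy the hypothesis of Theorem~\ref{thm:margin}. Rounding $X$ and $Y$ gives a uniform row and an independent uniform column, so
\[
\frac1r \le \E|\langle f(X),g(Y)\rangle| \le 2^{-cd}. \qedhere
\]
\end{proof}

Theorem~\ref{thm:intro} follows by Theorem~\ref{thm:ps}, since for $M=2^d$ each input of $\HS_{M,d}$ has $n = d\lceil\log(2M+1)\rceil = d(d+2)$ bits. In particular, $\HS_{2^d,d}$ belongs to $\UPPcc$ and $\HS_{2^d,d}\land\HS_{2^d,d}$ does not.

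\end{document}
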